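\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\p}{\varphi}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\ee}{{\mathrm e}}
\newcommand{\pt}{\mathbin{\hat\otimes}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}

\title[Contractibility and the approximation property]
{Contractible Banach algebras and the approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a contractible Banach algebra of operators on a Banach space with
the approximation property is finite-dimensional. This was known for Hilbert
spaces (Paulsen and Smith) and for spaces with the uniform approximation
property (Ozawa). We deduce it from a Peter--Weyl theorem for arbitrary amenable
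Banach algebras: on a space with the approximation property, a representation
with relatively compact orbits is spanned by its finite-dimensional
subrepresentations.
\end{abstract}

\maketitle

A \emph{diagonal} for a unital complex Banach algebra $A$ is a tensor
$\Delta=\sum_i c_i\otimes d_i\in A\pt A$, written so that
$\sum_i\|c_i\|\|d_i\|<\infty$, which satisfies
\[
\sum_i ac_i\otimes d_i=\sum_i c_i\otimes d_ia\quad(a\in A)
\qquad\text{and}\qquad\sum_i c_id_i=1 .
\]
Algebras with a diagonal are called \emph{contractible}. More generally, a
Banach algebra is \emph{amenable} if its unitization has a bounded net of
tensors along which these identities hold in the limit. An old question asks
whether contractibility forces finite dimension; see Section~4.1 of
\cite{runde}. Recall that a Banach space has the \emph{approximation property}
(AP) if its identity operator can be approximated, uniformly on each compact
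set, by operators of finite rank. Ozawa \cite{ozawa} answered the question
affirmatively for algebras of operators on a space \emph{all of whose
ultrapowers} have the AP. We show that the AP of the space itself is enough
(Theorem~B). We make no claim about algebras that act on no such space.

Modules will be left Banach modules, renormed so that $\|av\|\le\|a\|\|v\|$.
The \emph{orbit} of a vector $v$ is the set $\{av:\|a\|\le1\}$. It is shown in
\cite{ozawa} that, in a module with the AP over a contractible algebra, all
orbits are relatively compact. Two difficulties remain. The module might have no
finite-dimensional submodules, or it might have simple ones of unbounded
dimension. We overcome both by representing the algebra approximately by
matrices, with Hilbert--Schmidt bounds that do not depend on the dimension.

For a compact operator $x$ between Hilbert spaces, let
$s_1(x)\ge s_2(x)\ge\cdots$ be its singular values, padded with zeros, and put
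$\Lambda_k(x)=s_1(x)\cdots s_k(x)$ and $\Lambda_0(x)=1$. This is the norm of the
$k$-th exterior power of $x$, so $\Lambda_k(xy)\le\Lambda_k(x)\Lambda_k(y)$.
We write $\tau$ for the normalized trace on $M_n$, and
$\|x\|_2=\tau(x^*x)^{1/2}$. For an operator $j\colon X\to Y$ between Banach
spaces, put
\[
D_n(j)=\sup\Lambda_n(wju),
\]
where $u\colon H\to X$ and $w\colon Y\to H'$ run over all contractions with $H$
and $H'$ finite-dimensional Hilbert spaces. Compressing to singular vectors, one
sees that $D_n(j)$ is also the supremum of $|\det(wju)|$ with $H=H'=\ell_2^n$.
Note that $D_0(j)=1$ and $D_1(j)=\|j\|$. These quantities are relatives of the
Hilbert numbers in \cite{pietsch}. The idea of maximizing a determinant comes
from John \cite{john} and Lewis \cite{lewis}, and when $j$ is the identity of an
$n$-dimensional space, the first estimate below is a weak form of John's theorem.

\begin{lem}
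Let $A$ be a unital Banach algebra and $j\colon X\to Y$ a bounded module map
between unital $A$-modules. Write $D_m=D_m(j)$, and let $n\ge1$ satisfy $D_n>0$.
Choose contractions $u\colon\ell_2^n\to X$ and $w\colon Y\to\ell_2^n$ such that
$g=wju$ has $|\det g|\ge D_n/2$, and define
\[
\sigma\colon A\to M_n,\qquad \sigma(a)=g^{-1}waju .
\]
Then $\sigma(1)=1$, and for $a,b$ in the unit ball of $A$ and $1\le k\le n$,
\[
\|\sigma(b)\|_2\le4,\qquad
s_k\bigl(\sigma(ab)-\sigma(a)\sigma(b)\bigr)
\le\frac{22n}{k}\Bigl(\frac{D_{n+k}D_{n-k}}{D_n^2}\Bigr)^{1/k}.
\]
\end{lem}
\begin{proof}
For $0<t<1$, define $u_t\colon\ell_2^n\oplus_2\ell_2^n\to X$ and
$w_t\colon Y\to\ell_2^n\oplus_2\ell_2^n$ by
\[
u_t(h,h')=\sqrt{1-t}\,uh+\sqrt t\,buh',\qquad
w_ty=\bigl(\sqrt{1-t}\,wy,\ \sqrt t\,way\bigr).
\]
Both are contractions. Since $j$ is a module map, $wju_t$ is the $n\times2n$
matrix $g\,\bigl(\sqrt{1-t}\,1,\ \sqrt t\,\sigma(b)\bigr)$. Therefore
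\[
|\det g|^2\det\bigl((1-t)1+t\sigma(b)\sigma(b)^*\bigr)
=\Lambda_n(wju_t)^2\le D_n^2 .
\]
Take $t=1/(n+1)$, so that $(1-t)^n\ge1/\ee$. We obtain
\[
1+\|\sigma(b)\|_2^2\le\det\bigl(1+\tfrac1n\sigma(b)\sigma(b)^*\bigr)\le4\ee,
\]
which gives the first estimate.

Next, put $E=\sigma(ab)-\sigma(a)\sigma(b)$. In the matrix
\[
w_tju_t=\begin{pmatrix}
(1-t)\,g&\sqrt{t(1-t)}\,g\sigma(b)\\
\sqrt{t(1-t)}\,g\sigma(a)&t\,g\sigma(ab)
\end{pmatrix},
\]
the Schur complement of the upper left corner is $t\,gE$. Choose isometries
$P,P'\colon\ell_2^k\to\ell_2^n$ with $|\det(P^*gEP')|=\Lambda_k(gE)$. Taking
the determinant of $(1\oplus P)^*w_tju_t(1\oplus P')$, we find
\[
(1-t)^n\,t^k\,|\det g|\,\Lambda_k(gE)\le D_{n+k}.
\]
For $t=k/(n+k)$ one has $(1-t)^{-n}\le\ee^k$ and $t^{-1}\le2n/k$. Hence
\[
\Lambda_k(gE)\le2\Bigl(\frac{2\ee n}{k}\Bigr)^k\frac{D_{n+k}}{D_n}.
\]
Also $\Lambda_k(g^{-1})=\Lambda_{n-k}(g)/|\det g|\le2D_{n-k}/D_n$. The second
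estimate follows from $s_k(E)^k\le\Lambda_k(g^{-1})\Lambda_k(gE)$ and $8\ee<22$.
\end{proof}

When the numbers $D_m$ decay quickly, $n$ can be chosen so that $\sigma$ is
almost multiplicative outside a small fraction of the dimensions. This is a
Banach space substitute for the F{\o}lner projections in Connes's work
\cite{connes}, and like them it produces almost tracial functionals.

\begin{prop}
For every $\varepsilon>0$ there is $K>0$ with the following property. Let $A$ be
a unital Banach algebra and $j\colon X\to Y$ a non-zero bounded module map
between unital $A$-modules such that $m^KD_m(j)^{1/m}\to0$ as $m\to\infty$. Then
there are finitely many $x_l\in X$ and $\xi_l\in Y^*$ such that the functional
$f(a)=\sum_l\xi_l(ajx_l)$ satisfies
\[
f(1)=1,\qquad\|f\|\le4,\qquad
|f(ab)-f(ba)|\le\varepsilon\|a\|\|b\|\quad(a,b\in A).
\]
\end{prop}
\begin{proof}
We fix $K$ at the end. Multiplying $j$ by a scalar, we may assume that
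$\|j\|>1$. The sequence $m^{Km}D_m(j)$ equals $1$ at $m=0$ (with $0^0=1$),
exceeds $1$ at $m=1$, and tends to $0$. So it attains its maximum at some
$n\ge1$. Since $(1+t)\log(1+t)+(1-t)\log(1-t)\ge t^2$ on $[0,1]$, we have
\[
(n+k)^{n+k}(n-k)^{n-k}\ge n^{2n}\ee^{k^2/n}\qquad(1\le k\le n).
\]
The maximality of $n$ therefore gives
$D_{n+k}D_{n-k}\le\ee^{-Kk^2/n}D_n^2$. Apply the lemma with this $n$, and put
$f=\tau\circ\sigma$. This functional has the required form, $f(1)=1$, and
$\|f\|\le4$.

Let $\|a\|,\|b\|\le1$, $r\ge1$ and $0<\delta<1$, and put
$E=\sigma(ab)-\sigma(a)\sigma(b)$. By the lemma with $k=\lceil\delta n\rceil$,
fewer than $\delta n$ singular values of $E$ exceed
\[
\eta=22\,\delta^{-1}\ee^{-K\delta}.
\]
For $x\in M_n$, let $[x]$ be obtained from $x$ by deleting the terms of its
singular value decomposition whose singular value exceeds $r$. Since
$\|\sigma(a)\|_2,\|\sigma(b)\|_2\le4$, there are projections $p,q\in M_n$ with
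\[
[\sigma(a)]=p\,\sigma(a),\qquad[\sigma(b)]=\sigma(b)\,q,\qquad
\|1-p\|_2,\ \|1-q\|_2\le4/r .
\]
The matrix $pEq=p\,\sigma(ab)q-[\sigma(a)][\sigma(b)]$ satisfies
$\|pEq\|_2\le4+4r\le8r$, and its singular values are dominated by those of $E$.
By the Cauchy--Schwarz inequality, $|\tau(pEq)|\le8r\sqrt\delta+\eta$. Moreover,
\[
|f(ab)-\tau(p\,\sigma(ab)q)|\le\|\sigma(ab)\|_2\,\|1-qp\|_2\le32/r .
\]
Thus
\[
\bigl|f(ab)-\tau\bigl([\sigma(a)][\sigma(b)]\bigr)\bigr|
\le32/r+8r\sqrt\delta+\eta .
\]
The same bound holds with $a$ and $b$ interchanged, and
$\tau([\sigma(a)][\sigma(b)])$ is symmetric in $a$ and $b$. It remains to choose
$r$, then $\delta$, then $K$, so that the right-hand side is at most
$\varepsilon/2$. These choices depend only on $\varepsilon$.
\end{proof}

The required decay comes from products of $2$-summing operators. We use the
following standard facts (see \cite{djt}). The $2$-summing norm is dominated by
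the nuclear norm, and is lower semicontinuous in the weak operator topology.
Every $2$-summing operator is a $2$-summing operator into a Hilbert space
followed by a bounded operator. A $2$-summing operator between Hilbert spaces is
Hilbert--Schmidt. Consequently, a product $T$ of $m\ge3$ such operators on a
Banach space $V$ factors as
\begin{equation}\label{eq:factor}
T=\beta R\alpha,\qquad
V\xrightarrow{\ \alpha\ }H'\xrightarrow{\ R\ }H\xrightarrow{\ \beta\ }V,
\end{equation}
where $H,H'$ are Hilbert spaces, $\alpha,\beta$ are bounded, and $R$ is a
product of $m-1$ Hilbert--Schmidt operators. In particular, $R$ is of trace
class and $T$ is compact. A Hilbert--Schmidt operator $S$ satisfies
$\Lambda_n(S)^{1/n}\le\|S\|_{\mathrm{HS}}/\sqrt n$ by the inequality of
arithmetic and geometric means. Hence
\begin{equation}\label{eq:decay}
D_n(T)^{1/n}=O\bigl(n^{-(m-1)/2}\bigr).
\end{equation}
Applying the proposition to the powers of a single operator and taking a
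weak$^*$ cluster point, we obtain the following.

\begin{cor}
On any Banach space, the commutant of a non-nilpotent $2$-summing operator
carries a bounded trace $f$ with $f(1)=1$.
\end{cor}

For a bounded group of operators, a vector with relatively compact orbit lies in
the closed span of the finite-dimensional invariant subspaces. This form of the
Peter--Weyl theorem is part of the theory of Jacobs, de Leeuw and Glicksberg
\cite{dlg}, and it rests on Haar measure. It fails for general Banach algebras:
the Volterra algebra $L_1[0,1]$ acts on $L_2[0,1]$ with relatively compact
orbits and without non-zero finite-dimensional submodules. We now prove it for
amenable algebras. The averaging of finite-rank operators in the first half of
the proof follows \cite{ozawa}.

\begin{thmA}
Let $A$ be an amenable Banach algebra and $V$ an $A$-module with the AP. Assume
that all orbits are relatively weakly compact, as is the case when $V$ is
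reflexive. Then a vector has a relatively norm-compact orbit if and only if it
lies in the closed linear span of the finite-dimensional submodules of $V$.
\end{thmA}
\begin{proof}
Adjoining a unit, we may assume that $A$ and $V$ are unital. Let $V_0$ be the
closed span of the finite-dimensional submodules, and $V_c$ the set of vectors
with relatively norm-compact orbit. Then $V_c$ is a closed subspace which
contains $V_0$ and is preserved by every bounded module map on $V$. Suppose that
$V_c\ne V_0$.

Choose a net $\Delta_\nu=\sum_ic_i^\nu\otimes d_i^\nu$ with
$\sum_i\|c_i^\nu\|\|d_i^\nu\|\le C$ such that $a\Delta_\nu-\Delta_\nu a\to0$ for
$a\in A$ and $\sum_ic_i^\nu d_i^\nu\to1$. Fix a cofinal ultrafilter $\cU$ on its
index set. For a finite-rank operator $\p$ on $V$, put
\[
\p_\nu=\sum_ic_i^\nu\,\p\,d_i^\nu,\qquad
\p^\natural v=\text{weak-}\lim_\cU\p_\nu v\quad(v\in V).
\]
The limit exists: if $\p=\xi(\,\cdot\,)y$ has rank one, then $\p_\nu v$ lies in
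$C\|\xi\|\|v\|$ times the orbit of $y$. The operators $\p_\nu$ are bounded in
nuclear norm, and $a\p_\nu-\p_\nu a\to0$ for $a\in A$. So $\p^\natural$ is a
$2$-summing module map. Moreover,
\[
\|\p^\natural v-v\|\le C\sup_{\|d\|\le1}\|\p(dv)-dv\| .
\]
If $v\in V_c\setminus V_0$, the AP makes the right-hand side as small as we
wish, so there is $\p$ with $\p^\natural v\in V_c\setminus V_0$. Iterating, we
obtain for every $m$ a product $T$ of $m$ module maps, each $2$-summing, such
that $TV\not\subset V_0$.

Let $K$ be given by the proposition for $\varepsilon=1/(2C)$, and fix such a $T$
with $m\ge3$ and $(m-1)/2>K$. Let $j\colon V\to V/V_0$ be $T$ followed by the
quotient map. It is a non-zero module map and $D_n(j)\le D_n(T)$. By
\eqref{eq:decay}, the proposition applies. It gives finitely many $x_l\in V$ and
$\xi_l\in V_0^\perp$ such that
\[
f(a)=\sum_l\xi_l(Tax_l)
\]
satisfies $f(1)=1$ and $|f(ab)-f(ba)|\le\|a\|\|b\|/(2C)$. Put
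$z_\nu=\sum_id_i^\nu c_i^\nu$. Then
$|f(z_\nu)-f(\sum_ic_i^\nu d_i^\nu)|\le1/2$, and so
\begin{equation}\label{eq:half}
\lim_\cU|f(z_\nu)|\ge1/2 .
\end{equation}

Now take $\p=\sum_l\xi_l(\,\cdot\,)x_l$. Since $V_0$ is a submodule on which
$\p$ vanishes, $\p^\natural$ also vanishes on $V_0$. The operator $T\p^\natural$
is a compact module map. Its eigenspace for a non-zero scalar is thus a
finite-dimensional submodule, which lies in $V_0$ and is killed by
$\p^\natural$. Hence $T\p^\natural$ has no non-zero eigenvalue.

Write $T=\beta R\alpha$ as in \eqref{eq:factor}, and consider the trace class
operator $N=R\alpha\p^\natural\beta$ on $H$. If $Nh=\lambda h$ with
$\lambda\ne0$ and $h\ne0$, then $\beta h\ne0$ and
$T\p^\natural\beta h=\lambda\beta h$, which is impossible. By Lidskii's theorem,
the trace of a trace class operator on a Hilbert space is the sum of its
eigenvalues (see \cite{simon}). So $\Tr N=0$. On the other hand, the bounded net
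$\alpha\p_\nu\beta$ converges along $\cU$ to $\alpha\p^\natural\beta$ in the
weak operator topology, and $R$ is of trace class. As $T$ commutes with $A$,
\[
\Tr N=\lim_\cU\Tr(R\alpha\p_\nu\beta)
=\lim_\cU\sum_{l,i}\xi_l(d_i^\nu Tc_i^\nu x_l)=\lim_\cU f(z_\nu).
\]
This contradicts \eqref{eq:half}.
\end{proof}

The next corollary should be compared with the work of Willis \cite{willis}, who
showed that a compact operator on a Hilbert space which generates an amenable
algebra is similar to a normal operator, and who considered whether such an
operator on a Banach space can be quasinilpotent.

\begin{cor}
A commutative amenable closed algebra $A$ of compact operators on a Banach space
$V$ with the AP is semisimple.
\end{cor}
\begin{proof}
By amenability, $A$ has a bounded approximate identity $(e_\gamma)$. Let $W$ be
the closed span of $AV$. The operators $e_\gamma$ map $V$ into $W$ and converge
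to the identity uniformly on compact subsets of $W$. Composing them with
finite-rank operators on $V$ shows that $W$ has the AP. The orbit of $av$ is the
image of the orbit of $v$ under the compact operator $a$, so all orbits in $W$
are relatively compact. By Theorem~A, $W$ is the closed span of
finite-dimensional submodules. The image of $A$ on each of them is a commutative
finite-dimensional amenable algebra, and hence has no non-zero nilpotents. A
quasinilpotent $a\in A$ therefore vanishes on $W$, and
$a=\lim_\gamma ae_\gamma=0$.
\end{proof}

We return to contractible algebras. Taylor \cite{taylor} proved that such an
algebra is finite-dimensional if it has the AP itself. This says little about
algebras of operators, because the AP does not pass to subspaces and fails even
for $\cB(\ell_2)$. Paulsen and Smith \cite{paulsen-smith} treated algebras of
operators on Hilbert spaces, and Ozawa's theorem added the $L_p$-spaces, among
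others. The hypothesis on ultrapowers is nevertheless restrictive. It already
fails for the Schatten classes $S_p$, as Szankowski \cite{szankowski} showed for
$p>80$ and Huang and Xu \cite{huang-xu} for all $1<p<\infty$, $p\ne2$. The
following theorem contains the three earlier ones, although we use that of
Paulsen and Smith in the proof. It applies to every space with a Schauder basis,
in particular to all Schatten classes, to every nuclear $C^*$-algebra, and to
the reduced $C^*$-algebras of free groups \cite{haagerup}.

\begin{thmB}
Every contractible Banach algebra $A$ has a closed two-sided ideal of finite
codimension which annihilates every $A$-module with the AP. In particular, a
contractible Banach algebra of operators on a Banach space with the AP is
finite-dimensional.
\end{thmB}
\begin{proof}
Let $\sum_ic_i\otimes d_i$ be a diagonal, put $C=\sum_i\|c_i\|\|d_i\|$, and
choose $m$ with $\sum_{i>m}\|c_i\|\|d_i\|\le1/32$. We claim that every simple
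unital $A$-module $X$ of finite dimension $n$ satisfies $n\le32Cm$.

Apply the lemma to $j=\id_X$. Here $u$ and $w$ are invertible, so
$\sigma(a)=u^{-1}au$ is a unital homomorphism with $\|\sigma(a)\|_2\le4\|a\|$.
It maps $A$ onto $M_n$ by Burnside's theorem. On the Hilbert space
$(M_n,\|\cdot\|_2)$, consider the operator
\[
N(y)=\sum_i\tau\bigl(\sigma(d_i)y\bigr)\,\sigma(c_i).
\]
Its trace norm is at most $16C$, and
$\Tr N=\sum_i\tau(\sigma(d_i)\sigma(c_i))=\tau(\sigma(1))=1$. The first identity
for a diagonal gives $N(\sigma(a))=\sigma(a)N(1)$. Thus $N$ is right
multiplication by a matrix, and each of its singular values occurs at least $n$
times. It follows that $\|N\|\le16C/n$. Let $P$ be the orthogonal projection
onto the span of $\sigma(c_1),\dots,\sigma(c_m)$. Then
\[
1\le|\Tr(PN)|+|\Tr((1-P)N)|
\le\frac{16Cm}{n}+16\sum_{i>m}\|c_i\|\|d_i\|
\le\frac{16Cm}{n}+\frac12,
\]
which proves the claim.

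Choose one such $\sigma$ for each isomorphism class of simple unital
finite-dimensional modules. By the claim and the inequality
$\|\sigma(a)\|\le\sqrt n\,\|\sigma(a)\|_2$, their direct sum is a bounded
representation of $A$ on a Hilbert space. The closure of its image is
contractible, and so is finite-dimensional by \cite{paulsen-smith}. Hence its
kernel $I$ has finite codimension. By the Lemma in \cite{ozawa}, every submodule
of a finite-dimensional unital $A$-module has a complementary submodule. Such
modules are therefore direct sums of simple ones, and are annihilated by $I$.

Finally, let $V$ be an $A$-module with the AP. Replacing $V$ by the complemented
submodule $1\cdot V$, we may assume that $V$ is unital. All orbits in $V$ are
relatively compact by the Proposition in \cite{ozawa}. By Theorem~A, $V$ is the
closed span of its finite-dimensional submodules, and so $IV=0$.
\end{proof}

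The question of when a weakly compact homomorphism from an amenable algebra has
finite rank was studied by Gal\'e, Ransford and White \cite{grw}. The last part
of the next corollary answers it for compact homomorphisms in the presence of
the AP.

\begin{cor}
A contractible Banach algebra has only finitely many inequivalent irreducible
finite-dimensional representations. If $B$ is a Banach algebra with the AP, or
$B=\cB(V)$ for a space $V$ with the AP, then every bounded homomorphism from a
contractible Banach algebra into $B$ has finite rank, and so does every compact
homomorphism from an amenable Banach algebra into $B$.
\end{cor}
\begin{proof}
The first statement is immediate from Theorem~B. A Banach algebra with the AP
acts faithfully on its unitization, which has the AP, so the second statement
follows too, and for the third we may assume that $B=\cB(V)$. Let
$\theta\colon A\to\cB(V)$ be a compact homomorphism with $A$ amenable. Extend it
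to a unital homomorphism on the unitization, and let $B_0$ be the closure of the
image. The tensors $\theta(a)\otimes\theta(b)$ with $\|a\|,\|b\|\le1$ form a
relatively compact subset of $B_0\pt B_0$, whose closed absolutely convex hull
is compact. So the net $(\theta\otimes\theta)(\Delta_\nu)$, with $\Delta_\nu$ as
in the proof of Theorem~A, has a norm cluster point. This point is a diagonal
for $B_0$, and Theorem~B shows that $B_0$ is finite-dimensional.
\end{proof}

\end{document}
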